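# Approximate Reconfiguration Is as Hard as Exact Reconfiguration

Claude

*Autonomous unpublished manuscript*

## Abstract

In a *reconfiguration problem*, one solution must be turned into another by small changes, without passing through a poor solution. Approximate versions of these problems are known to be PSPACE-hard. The known reductions enlarge the instance, however, so they leave open whether approximation permits subexponential sequences or subexponential algorithms.

We give reductions that essentially preserve the instance size.

- We reduce exact reconfiguration with $n$ Boolean variables and $O(n)$ constraints to gap reconfiguration with $(1+\epsilon)n$ Boolean variables, constant arity and degree, perfect completeness, and soundness $\epsilon$. The same holds for any computation with $n$ bits of memory and $O(n\log n)$ bits of input. Thus constant-query probabilistically checkable reconfiguration proofs exist with rate arbitrarily close to $1$.
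- With only a linear blow-up, we prove PSPACE-hardness of approximating **Monotone Submodular Reconfiguration** within $\frac34+\epsilon$, even for influence maximization. We also obtain the optimal factors for $r$-CSP and Set Cover reconfiguration at linear size.
- We construct $N$-variable instances that can be reconfigured perfectly, but in which keeping even an $\epsilon$-fraction of the constraints satisfied takes $2^{(1-\epsilon)N}$ steps.

## 1 Introduction

This paper concerns the following question about solution spaces:

> *If the intermediate solutions need only be approximately feasible, how much easier does reconfiguration become?*

An exact reconfiguration problem on $n$ bits can be solved by searching all $2^n$ states, and its shortest solution may be exponentially long [8]. Ito et al. [16] proposed relaxing feasibility. Relaxation can help a great deal, because a single tolerated violation may open a shortcut. Two examples show what is known.

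**Submodular Reconfiguration.** Ohsaka and Matsuoka [23] asked how to replace one seed set in a social network by another while keeping its influence high. For monotone submodular functions they gave a $\frac12$-approximation and an exact A* search of exponential worst-case cost. They also proved PSPACE-hardness of approximation within $1-\Theta(1/n^2)$. A user who wants 90% of the optimum cannot tell from these results whether exhaustive search is needed, or how long the sequence may be.

**Constraint Satisfaction Reconfiguration.** The Probabilistically Checkable Reconfiguration Proof (PCRP) theorem [9, 11] gives PSPACE-hardness of approximation within a constant factor. Its proofs apply a PCP of proximity to entire encoded solutions. With the shortest known such PCPs, this takes $n\,\mathrm{polylog}\,n$ variables. The optimal factor was recently obtained with $n^{O_\epsilon(1)}$ variables [14]. Both results are compatible with approximate sequences of length $2^{o(n)}$ always existing.

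A linear-size reduction might seem to require constant-query PCPs of linear length, which are not known. We show that it does not.

**Table 1.** PSPACE-hardness results. Size counts variables or ground elements, in terms of the number $n$ of bits in a source solution.

| problem | previous factor | previous size | our factor | our size |
|---|---|---|---|---|
| Boolean CSP, constant arity | any constant [9, 11] | superlinear | any constant | $(1+\epsilon)n$ |
| $r$-CSP | $2^{1-r}+\epsilon$ [14] | polynomial | $2^{1-r}+\epsilon$ | $O(n)$ |
| Set Cover | $2-\epsilon$ [12] | polynomial | $2-\epsilon$ | $O(n)$ |
| **MaxMSReco** | $1-\Theta(1/n^2)$ [23] | polynomial | $\frac34+\epsilon$ | $O(n)$ |
| **MaxUSReco** | some constant (cuts, tar) [13] | polynomial | some constant | $O(n)$ |

### 1.1 Our Contributions

**Hardness (§4).** Our main result, Theorem 4.1, reduces exact reconfiguration on $n$ bits to reconfiguration with gap $1$ versus $\epsilon$ on $(1+\epsilon)n$ bits. The proof rests on three ideas.

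1. *Writing is cheap to verify.* We store the solution in a tensor code, where flipping one stored bit adds a rank-one matrix. The PCP of proximity only needs to see the two factors, of length $O(\sqrt n)$.
2. *Reading reduces to writing.* To read a bit, we rebuild its block from zero in a scratch register and remember what we wrote at that position. We then compare the two encodings.
3. *The input fits in the wiring.* A sparse instance takes $\Theta(n\log n)$ bits to describe, too many to store in the variables. We store them in the addresses that the constraints read.

**Inapproximability (§5).** A stopping-time argument for graph powering gives the remaining rows of Table 1 with a linear blow-up (Theorem 5.1). The factors for $r$-CSP and Set Cover are optimal [14, 16]. The factor $\frac34$ is optimal for the kind of coverage instances we construct (Observation 5.3).

**Sequence Length and Running Time (§6).** Approximate sequences can be almost as long as the number of all assignments (Corollary 6.1). For sparse Boolean CSPs, exact and approximate reconfiguration have the same running-time exponent (Corollary 6.2). Neither statement uses a complexity assumption.

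## 2 Related Work

**Approximate Reconfiguration.** Ohsaka [21] developed gap-preserving reductions between reconfiguration problems, including degree reduction. The PCRP theorem is due to Hirahara and Ohsaka [11] and, independently, Karthik and Manurangsi (see [9]). From these proofs we take the idea of keeping several encoded copies and exempting the one being rewritten from the tests. The selector variable that controls this appears in [9].

Ohsaka [22] adapted graph powering to reconfiguration and obtained the factor $0.9942$ for 2-CSP. Hirahara and Ohsaka [14] reached $2^{1-r}+\epsilon$ for $r$-CSP by direct product testing. We follow them in using a tolerant agreement test to retain perfect completeness.

**PCPs and Fault Tolerance.** Graph powering is due to Dinur [5], and walks of geometric length to Radhakrishnan [25]. A Label Cover version appears in [10]. Bogdanov [4] showed that powering cannot push soundness below $\frac12$, which is exactly the value we need. We also use expander codes [26], Feige's partition systems [6], and the undirected view of deterministic computation [18]. Our degree reduction resembles fortification [20].

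Our main construction can be viewed as computation under adversarial faults, whose connection to PCPs goes back to Gál and Szegedy [7]. Anshu et al. [1] use tensor codes to tolerate an $N^{-o(1)}$ fraction of faults per step, with $N=n^{1+o(1)}$ bits. Our setting requires a constant fraction and $(1+\epsilon)n$ bits, but it permits nondeterministic steps.

## 3 Problem Formulation

**Preliminaries.** Let $[n]\triangleq\{1,\dots,n\}$. Distances between words are relative Hamming distances. We assume throughout that $n$ is sufficiently large, and hidden constants may depend on all fixed parameters.

A *$\lambda$-expander* is a regular multigraph whose nontrivial normalized eigenvalues have absolute value at most $\lambda$. For every $\lambda>0$, there are arbitrarily large constants $D$ such that $D$-regular $\lambda$-expanders on any number of vertices can be built in polynomial time [15]. By the mixing lemma, the fraction of directed edges from a set of density $a$ to a set of density $b$ is within $\lambda\sqrt{ab}$ of $ab$. In particular,

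$$ab\le\lambda^2\quad\text{if no edge joins the two sets.}\tag{1}$$

A *$q$-CSP* $\Phi$ is a list of $|\Phi|$ constraints. Each reads a set of at most $q$ variables, called its *scope*. The *degree* of $\Phi$ is the maximum number of constraints reading one variable. We write $\mathrm{val}_\Phi(\sigma)$ for the fraction of constraints satisfied by an assignment $\sigma$.

We use the following PCP of proximity. Size $s^{3/2}$, available from [2], would also suffice.

**Theorem 3.1** ([3, 5]; see also [19]). *For every $\delta>0$, a Boolean circuit of size $s$ (counting its inputs) can be transformed in polynomial time into a Boolean CSP of constant arity on the inputs and auxiliary variables $\pi$. It has $s\,\mathrm{polylog}\,s$ variables and constraints, and:*

1. *every accepted input extends to a satisfying assignment;*
2. *if an input is at distance more than $\delta$ from all accepted inputs, each of its extensions has value at most $\frac12$.*

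### 3.1 Optimization Variants

A *reconfiguration sequence* for a CSP changes at most one variable per step. Its *length* is the number of steps, and its *value* is the least value of an assignment in it. Given two satisfying assignments, we wish to maximize the value of a sequence between them.

The submodular problems of [23] are defined in the same way from a nonnegative submodular function $f$ and two sets $X,Y$.

- In **MaxMSReco**, $f$ is monotone, $|X|=|Y|$, and a step exchanges one element for another (tj).
- In **MaxUSReco**, a step adds or removes one element (tar). A second version also allows exchanges (tjar).

In **Minmax Set Cover Reconfiguration**, we move between two covers by tar steps through covers, minimizing the largest size. In complexity statements, approximation means estimating the optimal value. No sequence has to be output.

### 3.2 The Source Problem

Fix a constant $K$ and a deterministic logarithmic-space machine $\mathcal M$ that always halts.

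**Problem 3.2** (**Reach**$[\mathcal M,K]$). The input consists of $y^{\mathrm s},y^{\mathrm t}\in\{0,1\}^n$ and a binary string $x$ of length at most $Kn\log n$. Define a graph $G_x$ on $\{0,1\}^n$ as follows: for $y$ with $y_i=0$, the edge $\{y,y\oplus e_i\}$ is present if and only if $\mathcal M$ accepts $(x,i,y)$. Decide whether $y^{\mathrm s}$ and $y^{\mathrm t}$ are connected in $G_x$.

This includes, with the same $n$, exact reconfiguration of Boolean CSPs with $O(n)$ constraints of constant arity. Denser instances can be included by padding $n$. It also captures general computation, as proved in Appendix A.

**Observation 3.3.** *Acceptance by a deterministic machine with $S$ binary work cells and a read-only input of length $O(S\log S)$ reduces to **Reach** with $n=S+O(\log S)$. In particular, **Reach**$[\mathcal M,K]$ is PSPACE-complete for some $\mathcal M$ and $K$.*

## 4 Hardness

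**Theorem 4.1.** *For all $\mathcal M$, $K$, and $\epsilon\in(0,1)$, there are a constant $q$ and a polynomial-time algorithm with the following property. Given an instance of **Reach**$[\mathcal M,K]$, it outputs a Boolean $q$-CSP $\Phi$ and satisfying assignments $\sigma^{\mathrm s},\sigma^{\mathrm t}$ such that:*

1. *$\Phi$ has at most $(1+\epsilon)n$ variables, $\Theta(n)$ constraints, and degree at most $q$;*
2. *a path of length $\ell$ from $y^{\mathrm s}$ to $y^{\mathrm t}$ in $G_x$ yields a sequence from $\sigma^{\mathrm s}$ to $\sigma^{\mathrm t}$ of value $1$ and length at most $\ell\cdot n^{O(1)}$;*
3. *a sequence from $\sigma^{\mathrm s}$ to $\sigma^{\mathrm t}$ of value at least $\epsilon$ and length $\ell$ yields a path from $y^{\mathrm s}$ to $y^{\mathrm t}$ of length at most $\ell$.*

We first simulate $G_x$ by a machine that accesses memory only by flipping bits and comparing whole registers (§4.1). We then encode its registers (§4.2), implement it by a CSP with a small gap (§4.3), and improve the soundness and degree (§4.4).

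### 4.1 A Machine That Reads by Writing

Let $p$ be a constant, and let $k=\Theta(\sqrt n)$ satisfy $pk^2\ge n$. The machine has *registers* $U_0,\dots,U_p\in\mathbb F_2^{k\times k}$. The registers $U_1,\dots,U_p$ hold a vertex $y$ of $G_x$, padded with zeros, and $U_0$ is scratch space. We cut $x$ into $O(\log n)$ read-only $k\times k$ matrices, called *pages*, and add one all-zero page.

A *control state* is a triple $c=(\mu,z,\beta)$ of $O(\log n)$ bits. Here $z\in[k]^2$ is a pointer and $\beta$ is a bit. The component $\mu$ is either $\mathsf{idle}$ or a pair $(i,\omega)$, where $i\in[n]$ and $\omega$ is a configuration of $\mathcal M$ (state, head positions, and work tape). A *state* consists of a control state and the register contents.

An *instruction* is a tuple $(c,c',j,E,\text{guard})$. If the control state is $c$ and the guard holds, it replaces $c$ by $c'$ and adds $E$ to $U_j$. The matrix $E$ has at most one nonzero entry. The guard is either empty or asserts that $U_0$ equals a specified register or page. Guarded instructions always have $E=0$.

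The instructions are listed below, with $j=0$ unless another register is specified. Each is also available with $c$ and $c'$ exchanged, which undoes it.

- **Write.** Flip an entry $z'$ of $U_0$. If $z'=z$, also flip $\beta$.
- **Point.** If $\beta=0$, change $z$ arbitrarily, under the guard that $U_0$ equals the zero page.
- **Start.** Change $\mu$ from $\mathsf{idle}$ to $(i,\omega_0)$, where $\omega_0$ is the initial configuration.
- **Step.** Change $\mu$ from $(i,\omega)$ to $(i,\omega')$, where $\omega'$ is the successor of the nonhalting configuration $\omega$, computed as follows.
  - Suppose $\omega$ scans a bit of $x$, or a bit of $y$ other than the $i$-th. Then $z$ must be the position of this bit in its page or register, the guard compares $U_0$ with that page or register, and $\beta$ is used as the scanned bit.
  - Otherwise there is no guard, and the scanned symbol is determined by $\mu$. The $i$-th bit of $y$ is read as $0$.
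- **Flip.** If $\mu=(i,\omega)$ and $\omega$ is accepting, flip the $i$-th bit of $y$.
- **Wait.** For any $j$ and any guard, change nothing.

Whether a tuple is an instruction depends on $x$ only through its length. It can be decided in time $\mathrm{polylog}\,n$ when $E$ is given by its nonzero position. Let $\langle y\rangle$ be the state that stores $y$ and has $U_0=0$ and $c=(\mathsf{idle},(1,1),0)$.

**Lemma 4.2.** *If $y$ and $y'$ are adjacent in $G_x$, then $n^{O(1)}$ instructions lead from $\langle y\rangle$ to $\langle y'\rangle$. Conversely, along any sequence of instructions from $\langle y^{\mathrm s}\rangle$, the stored vertex moves only along edges of $G_x$.*

*Proof.* To perform a guarded Step from $U_0=0$, set the pointer, copy the relevant page or register into $U_0$ by Writes, take the Step, and erase $U_0$. To cross an edge in direction $i$, run $\mathcal M$ to acceptance in this way and Flip. Then run $\mathcal M$ backwards to $\mathsf{idle}$ and reset the pointer. The backward run is possible because the simulation never uses the $i$-th bit of $y$.

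For the converse, every instruction preserves the identity $U_0[z]=\beta$. Hence each Step uses the true scanned symbol, and replaces $\omega$ by its successor or by a predecessor. While $\mu=(i,\omega)$, the simulated input does not change. So $\mathcal M$ reaches the same halting configuration from $\omega$ as from $\omega_0$. If $\omega$ is accepting, then $\mathcal M$ accepts that input, and the Flip follows an edge. ∎

### 4.2 Codes with a Barrier

We need not detect every word that is far from the code. A sequence starts at a codeword and changes one bit at a time, so it suffices to detect words as they begin to drift away. The proof of the next lemma is in Appendix A.

**Lemma 4.3.** *For every $\eta>0$, there are $\gamma\in(0,1)$ and $D$ such that, for every multiple $m$ of $D$, one can construct in polynomial time a linear code $C\subseteq\mathbb F_2^m$ of dimension at least $(1-\eta)m$ with the following property. Each of $C$ and $C\otimes C$ has a* code test, *a $D$-CSP with at most $m^2$ constraints, such that:*

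1. *codewords satisfy the test;*
2. *a word at distance $w\le\gamma$ from some codeword violates at least a $w/16$ fraction of its constraints.*

*In particular, distinct codewords are at distance more than $\gamma$.*

Here $C\otimes C$ consists of the $m\times m$ matrices whose rows and columns all lie in $C$.

Choose $p$ and $\eta$ with $(1+2/p)(1-\eta)^{-2}<1+\epsilon/2$. Let $m$ be the least multiple of $D$ with $p(1-\eta)^2m^2\ge n$, and put $k\triangleq\dim C$. After permuting coordinates, $C$ has a basis $g_1,\dots,g_k$ that restricts to the standard basis on the first $k$ coordinates.

We encode a register or page $U$ by

$$\mathrm{Enc}(U)\triangleq\sum_{i,i'}U[i,i']\,g_i\otimes g_{i'}.$$

We encode a control state $c$ by the word $\mathrm{enc}(c)\in C$ whose first $k$ coordinates are $c$ followed by zeros.

### 4.3 A CSP with a Small Gap

Put $\delta\triangleq\gamma/200$.

**Lemma 4.4.** *One can construct in polynomial time a Boolean CSP $\Phi_0$ of constant arity, with at most $(1+\epsilon/2)n$ variables and $m^2$ constraints, and two satisfying assignments. They satisfy item 2 of Theorem 4.1, and item 3 for sequences of value at least $1-\delta$.*

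**Storing the pages in the wiring.** Let $d\triangleq\lfloor\log_2m\rfloor$. Padding with zero pages, index the pages as $P_{s,t}$, where $t\in[d]$ and the *group* $s$ takes $O(1)$ values. For each position $e\in[m]^2$, define

$$v_{s,e}\triangleq\bigl(\mathrm{Enc}(P_{s,t})[e]\bigr)_{t\in[d]}\in\mathbb F_2^d .$$

For each group $s$, we give position $e$ two *addresses* $r_{s,e}$ and $r_{s,e}+v_{s,e}$ in $\mathbb F_2^d$, so that each address belongs to at most $16m$ positions. This can be done greedily. At any time, at most $m/8$ addresses have reached the limit, and they exclude at most $m/4<2^d$ choices of $r_{s,e}$.

For the coordinate function $\chi_t(v)\triangleq v_t$, we have

$$\chi_t(r_{s,e})+\chi_t(r_{s,e}+v_{s,e})=\mathrm{Enc}(P_{s,t})[e].\tag{2}$$

Thus a table of at most $m$ bits selects a whole encoded page.

**Encoding instructions.** Encode an instruction $(c,c',j,E,\text{guard})$ by five words of length $m$:

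$$(\mathrm{enc}(c),\ \mathrm{enc}(c'),\ a,\ b,\ h).$$

If $E$ has its $1$ at $(i,i')$, then $(a,b)=(g_i,g_{i'})$. If $E=0$, then $a=b=0$. In both cases $a\otimes b=\mathrm{Enc}(E)$. If the guard names the page $P_{s,t}$, then $h$ is the table of $\chi_t$ padded with zeros. Otherwise $h=0$.

The *type* $\theta$ of an instruction records $j$ and the guard, except that for a page it records only the group. There are $O(1)$ types.

For each type, a circuit $\mathcal C_\theta$ of size $m\,\mathrm{polylog}\,m$ accepts exactly the encodings of instructions of that type. It checks the first four words against the $O(m)$ local constraints defining $C$ and inspects their first $k$ coordinates. It compares $h$ with its $d+1$ possible values. It then checks that the decoded tuple is an instruction of type $\theta$.

**Variables.** The variables of $\Phi_0$ are:

- blocks $Y_0,\dots,Y_p$ and a buffer $Z$, each of $m^2$ bits;
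- blocks $A,A',a,b,h$, each of $m$ bits;
- auxiliary variables $\pi$ for Theorem 3.1, shared by all types;
- two flags for each type.

Their number is $(p+2)m^2+m\,\mathrm{polylog}\,m\le(1+\epsilon/2)n$.

The flags specify a *mode*, and each mode declares some blocks *live*. In the table, $j$ is the register index of $\theta$.

| mode | flags equal to $1$ | live blocks |
|---|---|---|
| home | none | $A,Y_0,\dots,Y_p$ |
| $\theta$-transit | the first flag of $\theta$ | $A,A',Z,Y_0,\dots,Y_p$ |
| $\theta$-away | both flags of $\theta$ | $A'$, $Z$, and all $Y_i$ with $i\ne j$ |

All other flag settings are invalid. A single flip can therefore change the mode only between home and $\theta$-transit, or between $\theta$-transit and $\theta$-away. In the away mode, $A'$ and $Z$ stand in for $A$ and $Y_j$.

**Constraints.** In every mode, the following tests are active.

- **(T1)** The code test of each live block.

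In $\theta$-transit, the following are active as well.

- **(T2)** The CSP of Theorem 3.1 for $\mathcal C_\theta$ and $\delta$, applied to $(A,A',a,b,h)$ and $\pi$.
- **(T3)** $Z[i,i']=Y_j[i,i']+a[i]\,b[i']$ for all $i,i'\in[m]$.
- **(T4)** If $\theta$ names a register $U_{j'}$ in its guard: $Y_0[e]=Y_{j'}[e]$ for all $e$. If it names a group $s$: $Y_0[e]=h[r_{s,e}]+h[r_{s,e}+v_{s,e}]$ for all $e$.

Each test has at most $m^2$ constraints. Repeat them cyclically to form a list of exactly $m^2$. The $i$-th constraint of $\Phi_0$ requires that the flags be valid and that the $i$-th constraint of every active test hold. Its arity is constant.

In a test with $L$ constraints, each is repeated at least $m^2/(2L)$ times. So if an assignment has value at least $1-\delta$, its flags are valid and it violates at most a $2\delta$ fraction of each active test.

The *canonical assignment* of a state is in home mode, has $A=\mathrm{enc}(c)$ and $Y_i=\mathrm{Enc}(U_i)$, and is zero elsewhere. The two endpoints are the canonical assignments of $\langle y^{\mathrm s}\rangle$ and $\langle y^{\mathrm t}\rangle$.

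*Proof of Lemma 4.4.* **Completeness.** We simulate an instruction of type $\theta$ as follows.

1. In home mode, write $Z=\mathrm{Enc}(U_j+E)$, the rest of the instruction's encoding, and a proof $\pi$.
2. Move through $\theta$-transit to $\theta$-away.
3. Copy $A'$ to $A$ and $Z$ to $Y_j$. Write $a,b,h,\pi$ for the Wait instruction with the same $j$ and guard.
4. Move through $\theta$-transit to home, and erase everything that is not live.

Apart from the flags, we only modify variables that no active test reads. All tests hold in transit, by (2) and the linearity of $\mathrm{Enc}$. The guard still holds in step 4, because guarded instructions change no register. Lemma 4.2 now gives item 2.

**Soundness.** Consider a sequence of value at least $1-\delta$. By (T1) and Lemma 4.3,

$$\text{a live block within }\gamma\text{ of a codeword is within }32\delta\text{ of it.}\tag{3}$$

We prove three statements by induction on time.

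- Every live block is within $32\delta$ of a codeword, its *content*. The content is unique, and it does not change while the block stays live.
- In home and away modes, the contents encode a state.
- In $\theta$-transit, the home blocks and the $\theta$-away blocks encode two states related by an instruction.

One flip moves a block by at most $1/m$, and $32\delta+1/m\le\gamma$. So by (3), a block that stays live keeps its content. This settles every step except one that enters $\theta$-transit. Such a step changes only a flag.

After it, (T2) shows that $(A,A',a,b,h)$ is within $\delta$ of the encoding of some instruction $(c,c',j,E,\text{guard})$ of type $\theta$. Each of the five blocks is then within $5\delta$ of its part of that encoding.

*Control.* One of $A,A'$ was already live. Its content is within $37\delta<\gamma$ of $\mathrm{enc}(c)$ or $\mathrm{enc}(c')$, respectively, and hence equals it. The other block is within $5\delta$ of its codeword. So $A$ and $A'$ have contents $\mathrm{enc}(c)$ and $\mathrm{enc}(c')$.

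*Registers.* The matrix $a\otimes b$ is within $10\delta$ of $\mathrm{Enc}(E)$. One of $Y_j,Z$ was already live, say with content $\mathrm{Enc}(U)$. By (T3), the other is within $(32+10+2)\delta\le\gamma$ of $\mathrm{Enc}(U+E)$. By (3), that codeword is its content.

*Guard.* If there is a guard, then $E=0$, so the two states have the same registers. For a register guard, (T4) places the contents of $Y_0$ and $Y_{j'}$ within $66\delta<\gamma$, so they are equal. For a page guard, $h$ differs from $\chi_t$ at no more than $5\delta m$ addresses, and these belong to at most $80\delta m^2$ positions. By (2) and (T4), the content of $Y_0$ is within $(32+2+80)\delta<\gamma$ of $\mathrm{Enc}(P_{s,t})$, so they are equal. In either case the guard holds.

This completes the induction. Instructions are reversible, so the states seen in home and away modes form a run from $\langle y^{\mathrm s}\rangle$ to $\langle y^{\mathrm t}\rangle$ with at most $\ell$ instructions. Lemma 4.2 gives the required path. ∎

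### 4.4 Reducing the Soundness and the Degree

*Proof of Theorem 4.1.* Place the constraints of $\Phi_0$ on a $\lambda$-expander with $\lambda^2<\epsilon\delta/2$. Let $\Phi_1$ have one constraint per vertex, namely the conjunction of the constraints at its neighbors. This adds no variables and preserves satisfying assignments. By (1),

$$\mathrm{val}_{\Phi_1}(\sigma)\ge\epsilon/2\ \Longrightarrow\ \mathrm{val}_{\Phi_0}(\sigma)\ge1-\delta.$$

Let $q_1$ be the arity of $\Phi_1$, and choose a constant $\Delta$ with $q_1m^2/\Delta\le\epsilon n/2$. Replace each variable having $t\ge1$ occurrences by $\lceil t/\Delta\rceil$ copies. Place the copies on a $\lambda'$-expander with $4q_1\lambda'^2\le\epsilon/2$, and distribute the occurrences evenly among its vertices.

An occurrence *sees* the values of the copies adjacent to its vertex. Each constraint of $\Phi_1$ becomes the requirement that it hold for every choice of one seen value per occurrence. The resulting CSP $\Phi$ has constant arity, constant degree, and at most $(1+\epsilon)n$ variables. In the two endpoints, every copy takes the value of its variable.

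For completeness, simulate a flip by flipping the copies one at a time. Every choice of seen values then agrees with the old or the new satisfying assignment.

For soundness, decode each variable by the majority of its copies, breaking ties to $0$. One step changes at most one decoded variable. By (1), at most a $2\lambda'^2$ fraction of the vertices have no neighbor holding the majority value. These vertices carry at most a $4\lambda'^2$ fraction of the variable's occurrences.

If a constraint of $\Phi$ is satisfied and all its occurrences see the majority value, then the decoded assignment satisfies the corresponding constraint of $\Phi_1$. So decoding loses at most $4q_1\lambda'^2\le\epsilon/2$ in value. A sequence of value at least $\epsilon$ thus decodes to one of value at least $1-\delta$ for $\Phi_0$, and Lemma 4.4 applies. ∎

## 5 Inapproximability

**Theorem 5.1.** *Fix $\mathcal M$, $K$, $r\ge2$, and $\epsilon\in(0,\frac14)$. An instance of **Reach**$[\mathcal M,K]$ can be transformed in polynomial time into an instance of each problem below, with $O(n)$ variables or ground elements.*

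*If $y^{\mathrm s}$ and $y^{\mathrm t}$ are connected, some sequence meets the completeness bound. Any sequence of length $\ell$ that meets the soundness bound yields a path of length $O(\ell)$ between them.*

| | problem | completeness | soundness |
|---|---|---|---|
| (a) | $r$-CSP of constant alphabet size and degree | value $1$ | value $\ge2^{1-r}+\epsilon$ |
| (b) | **MaxMSReco** on a coverage function | value $1-O(1/n)$ | value $\ge\frac34+\epsilon$ |
| (c) | **Minmax Set Cover Reconfiguration** | size $N+O(1)$ | size $\le(2-\epsilon)N$ |
| (d) | **MaxUSReco** under tar or tjar | value $\Lambda+\frac12-O(1/n)$ | value $\ge\Lambda+\frac14+\epsilon$ |

*Here $N=\Theta(n)$ and $\Lambda=O(1)$ are computed by the reduction. In particular, the factors in Table 1 are PSPACE-hard to achieve.*

### 5.1 Powering Leaves No Majority

Let $\Phi$ be given by Theorem 4.1 with parameter $\frac14$, and let $[N]$ be its set of variables. Both $N$ and $|\Phi|$ are $\Theta(n)$.

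Let $H$ be the union of an expander on $[N]$ and a clique on each scope, padded with loops to be $d$-regular. Then $H$ is a $\lambda$-expander for constants $d$ and $\lambda<1$. Write $B(c,R)$ for the ball of radius $R$ about a vertex $c$.

Let $t$ and $R$ be integer constants, chosen below. A *stopped walk* from $c$ is a random walk $v_0=c,v_1,\dots$ together with an independent time $T$, where

$$\Pr[T=s]=\tfrac1t\bigl(1-\tfrac1t\bigr)^s\qquad(s\ge0).$$

Consider the vertex that equals $v_T$ if $T\le R$, and $c$ otherwise. Its probabilities are multiples of $1/D$, where $D\triangleq t^{R+1}d^R$. So it is a uniformly random entry of a list $u_{c,1},\dots,u_{c,D}$ of vertices in $B(c,R)$.

A partial assignment is *locally satisfying* if it satisfies every constraint whose scope lies in its domain. A *label* of $u$ is a locally satisfying assignment to $B(u,2R)$. Let $\Omega$ be the set of all pairs $(u,\alpha)$ with $\alpha$ a label of $u$, so that $|\Omega|=O(N)$.

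For $S\subseteq\Omega$, let $S_u$ be the set of labels it gives to $u$. A satisfying assignment $\sigma$ defines a set $S(\sigma)$ of size $N$, by restriction to each ball. In the other direction, use a stopped walk from $i$ to define

$$\mathrm{score}(i,\beta)\triangleq\mathbb E\Bigl[\mathbf 1_{T\le R}\cdot\bigl|\{\alpha\in S_{v_T}:\alpha(i)=\beta\}\bigr|\Bigr].$$

Let $\mathrm{dec}(S)$ give each variable $i$ the bit of larger score, breaking ties to $0$. Then $\mathrm{dec}(S(\sigma))=\sigma$. Adding or removing one pair changes at most $b\triangleq\max_u|B(u,R)|$ decoded bits.

We call $S$ *bad* if $\mathrm{val}_\Phi(\mathrm{dec}(S))\le\frac12$.

**Lemma 5.2.** *For every $\eta>0$, one can choose $t$ and $R$ so that the following holds. For every bad $S$, there are positive numbers $(W_c)_{c\in[N]}$ with average at most $(1+\eta)|S|/N+\eta$ such that, for every $c$:*

1. *$\frac1D\sum_{j}|S_{u_{c,j}}|\le W_c$;*
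2. *for every locally satisfying assignment $\xi$ to $B(c,R)$, at most a $W_c/2$ fraction of the indices $j$ have a label in $S_{u_{c,j}}$ that differs from $\xi$ on at most one variable of $B(c,R)$.*

*Proof.* Put $\zeta\triangleq\eta/4$, $g\triangleq\lceil1/\zeta\rceil+1$, and $\sigma\triangleq\mathrm{dec}(S)$. Each scope meets at most $q^2$ scopes, so $\sigma$ violates at least $|\Phi|/(2q^2)$ constraints with pairwise disjoint scopes. Divide them into $g$ families, each of size at least $\kappa N$, where $\kappa>0$ is a constant independent of $t$ and $R$.

Call a stopped walk *good* if, for every family, the vertices $v_0,\dots,v_T$ include the whole scope of some member. Let $\zeta_c$ be the probability that the walk from $c$ is not good.

**Choice of $t$ and $R$.** Start the walk at a uniform vertex, and cut it into consecutive segments of $q$ vertices. For a fixed family, let $I_s$ indicate that segment $s$ contains the scope of a member. Scopes are cliques, so $\mathbb E[I_s]\ge\kappa d^{-q}$. The Markov property and expansion give $\mathrm{Cov}(I_s,I_{s'})\le\lambda^{|s-s'|}$. By Chebyshev's inequality,

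$$\Pr[I_1=\dots=I_L=0]\le\frac{2d^{2q}}{(1-\lambda)\kappa^2L}.$$

Choose $L$ so that this is at most $\zeta/(2g)$, and then $t$ so that $\Pr[T<qL]\le\zeta/2$. The average of $\zeta_c$ is now at most $\zeta$. Finally, choose $R$ so that $\Pr[T>R]\le\zeta$.

**Stopping at a disagreement.** Let $w_c\triangleq\mathbb E|S_{v_T}|$ for the stopped walk from $c$. The uniform distribution is stationary, so $w_c$ has average $|S|/N$. The two scores of a variable $i$ sum to at most $w_i$, and hence

$$\mathrm{score}(i,1-\sigma(i))\le w_i/2.\tag{4}$$

Fix $c$ and $\xi$, and let $F\triangleq\{i\in B(c,R):\xi(i)\ne\sigma(i)\}$. Let $\tau_s$ be the time at which the walk from $c$ first visits an $s$-th distinct vertex of $F$, or $\infty$ if it never does. Let $i_s$ be that vertex, and define

$$Q_s\triangleq\mathbf 1_{\tau_s\le T\le\tau_s+R}\cdot\bigl|\{\alpha\in S_{v_T}:\alpha(i_s)\ne\sigma(i_s)\}\bigr|.$$

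The time $T$ is memoryless. So, given $\tau_s\le T$ and the walk up to time $\tau_s$, the remainder is a fresh stopped walk from $i_s$. Using this twice, together with (4), gives

$$\mathbb E[Q_s]\le\tfrac12\,\mathbb E\bigl[\mathbf 1_{\tau_s\le T}\,w_{i_s}\bigr]=\tfrac12\,\mathbb E\bigl[\mathbf 1_{\tau_s\le T}\,|S_{v_T}|\bigr]\le\tfrac12w_c.$$

Let $\mathcal E$ be the event that the walk is good, $T\le R$, and some $\alpha\in S_{v_T}$ differs from $\xi$ on at most one variable of $B(c,R)$. On $\mathcal E$, the walk visits $g$ disjoint scopes inside $B(c,R)$, whose constraints $\xi$ satisfies and $\sigma$ violates. Each of these scopes meets $F$, so $\tau_g\le T$.

The label $\alpha$ agrees with $\xi$, and hence disagrees with $\sigma$, on at least $g-1$ of $i_1,\dots,i_g$. Thus $Q_1+\dots+Q_g\ge g-1$ on $\mathcal E$. By Markov's inequality,

$$\Pr[\mathcal E]\le\frac{g}{2(g-1)}\,w_c\le\bigl(\tfrac12+\zeta\bigr)w_c .$$

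The fraction in item 2 is therefore at most $(\frac12+\zeta)w_c+\zeta_c+\zeta$. The left side of item 1 is at most $w_c+\zeta|S_c|$. Both items hold with

$$W_c\triangleq(1+2\zeta)w_c+\zeta|S_c|+2\zeta_c+2\zeta,$$

whose average is at most $(1+3\zeta)|S|/N+4\zeta$. ∎

### 5.2 The Reductions

*Proof of Theorem 5.1.* Apply Lemma 5.2 with $\eta\triangleq\epsilon/(4r)$. In all four problems, solutions correspond to subsets of $\Omega$, and the endpoints are $X\triangleq S(\sigma^{\mathrm s})$ and $Y\triangleq S(\sigma^{\mathrm t})$.

Suppose a sequence from $X$ to $Y$ of length $\ell$ contains no bad set, and consecutive sets differ in at most $\Delta$ pairs, where

$$\Delta bq\le|\Phi|/4.\tag{5}$$

Decode each set, and interpolate between consecutive decodings one bit at a time. A flip affects at most $q$ constraints, so the resulting sequence for $\Phi$ has value at least $\frac14$. Theorem 4.1 then gives a path of length at most $\Delta b\ell$. All our steps have $\Delta\le2$. For soundness it therefore suffices to show that bad sets fail the stated bounds.

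**(a)** The variables are the vertices $u$, and their values are their labels. To obtain a common alphabet, map one of constant size onto each label set. For every $c$ and $(j_1,\dots,j_r)\in[D]^r$, require that the labels of $u_{c,j_1},\dots,u_{c,j_r}$ pairwise differ on at most one variable of $B(c,R)$.

To simulate a flip between satisfying assignments of $\Phi$, update the affected labels one at a time. Labels can disagree only on the flipped variable, so every constraint remains satisfied.

Now let $S$ be bad, with one label per vertex. Item 1 of Lemma 5.2 gives $W_c\ge1$, and the average of $W_c$ is at most $1+2\eta$. Condition on $j_1$, and apply item 2 with $\xi$ the restriction of its label. The value is at most

$$\mathbb E_c\bigl[\min\{1,W_c/2\}^{r-1}\bigr]\le2^{1-r}+\tfrac r2\,\mathbb E_c[W_c-1]<2^{1-r}+\epsilon .$$

**(b)** We use Feige's partition system. Identify assignments to $B(c,R)$ with strings in $\{0,1\}^b$ by padding. The universe consists of the pairs $(c,\varphi)$ with $c\in[N]$ and $\varphi:\{0,1\}^b\to[D]$. A pair $(u,\alpha)$ covers $(c,\varphi)$ if, for some $j$,

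$$u=u_{c,j}\quad\text{and}\quad\varphi(\alpha|_{B(c,R)})=j.$$

The universe has size $\Theta(N)$, and each pair covers $O(1)$ elements. Let $f(S)$ be the fraction of the universe covered by $S$.

Let $p_c(\xi)$ be the fraction of indices $j$ such that some label in $S_{u_{c,j}}$ restricts to $\xi$. The values of a random $\varphi$ are independent, so

$$f(S)=1-\mathbb E_c\Bigl[\prod_\xi\bigl(1-p_c(\xi)\bigr)\Bigr].$$

In particular, $f(S(\sigma))=1$ for every satisfying $\sigma$. While we update labels to simulate a flip, coverage is lost only at the $O(1)$ centers $c$ within distance $R$ of the flipped variable. This proves completeness.

Let $S$ be bad. Any $\xi$ with $p_c(\xi)>0$ is locally satisfying, so Lemma 5.2 gives $\sum_\xi p_c(\xi)\le W_c$ and $p_c(\xi)\le W_c/2$. If $W_c<2$, concavity of $\ln(1-p)$ gives $1-p\ge(1-W_c/2)^{2p/W_c}$ for $0\le p\le W_c/2$. So in all cases the product is at least $\max\{0,1-W_c/2\}^2$.

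This bound is convex and nonincreasing in $W_c$. By Jensen's inequality,

$$f(S)\le1-\max\{0,1-a\}^2\le a+\tfrac14,\qquad a\triangleq\tfrac12\Bigl((1+\eta)\tfrac{|S|}{N}+\eta\Bigr).\tag{6}$$

For $|S|\le N$, we obtain $f(S)\le\frac34+\eta$.

**(c)** Use the same set system. To simulate a flip, add the $O(1)$ new labels and then remove the old ones. A bad cover has $a\ge1$ by (6), so its size is at least $(2-3\eta)N>(2-\epsilon)N$.

**(d)** Put $\Lambda\triangleq|\Omega|/(2N)$, and use the nonnegative submodular function

$$f(S)+\Lambda-\frac{|S|}{2N}.$$

The sequence in (c) has value $\Lambda+\frac12-O(1/n)$. A set with $|S|\ge2N$ has value at most $\Lambda$. A smaller bad set has value at most $\Lambda+\frac14+\frac32\eta$, by (6). ∎

**Influence Maximization.** Part (b) carries over to the independent cascade model [17]. Take one vertex for each member of $\Omega$ and $\lceil1/\eta\rceil$ copies of each universe element. Add an arc of probability $1$ from each member of $\Omega$ to all copies of the elements it covers.

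For a seed set $S$ of size $N$, the spread divided by the total number of copies lies between $f(S\cap\Omega)$ and $f(S\cap\Omega)+\eta$. Our soundness argument allows $|S\cap\Omega|\le N$, so the same factor is hard on digraphs of bounded degree.

The constant $\frac34$ cannot be lowered for coverage instances of this kind. The proof is in Appendix A.

**Observation 5.3.** *Let $f$ be the covered fraction of a universe of size $\Theta(N)$, where all sets have size $O(1)$. If $|X|=|Y|=N$ and $f(X)=f(Y)=1$, then some tj sequence from $X$ to $Y$ of length at most $N$ has value at least $\frac34-o(1)$.*

## 6 Sequence Length and Running Time

**Corollary 6.1.** *For every $\epsilon\in(0,\frac14)$, there are explicit infinite families of:*

1. *Boolean CSP instances on $N$ variables, of constant arity and degree, with optimal value $1$, in which every sequence of value at least $\epsilon$ has length at least $2^{(1-\epsilon)N}$;*
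2. ***MaxMSReco** instances on $N$ ground elements, with optimal value $1-o(1)$, in which every sequence of value at least $\frac34+\epsilon$ has length $2^{\Omega(N)}$.*

*Proof.* Let $G_x$ be the Hamiltonian path of the cube given by the reflected Gray code, with $x$ empty. Its edges can be recognized in logarithmic space, and its ends are at distance $2^n-1$. Apply Theorems 4.1 and 5.1. ∎

A shortest sequence never repeats an assignment, so the first bound is optimal up to $\epsilon$. In the second family, the required length jumps from linear to $2^{\Omega(N)}$ at the value $\frac34$, by Observation 5.3.

Define the *exponent* of a family of problems on $n$ Boolean variables as the infimum of all $\beta$ such that each member can be solved in time $O(2^{\beta n})$.

**Corollary 6.2.** *The following three families have the same exponent $\beta^*$:*

1. ***Reach**$[\mathcal M,K]$, over all $\mathcal M$ and $K$;*
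2. *exact reconfiguration of Boolean CSPs of arity and degree at most $q$, over all $q$;*
3. *distinguishing optimal value $1$ from optimal value below $0.01$, for the same CSPs.*

*If $\beta^*>0$, then none of the approximations in Table 1 can be computed in time $2^{o(n)}$, where $n$ counts variables or ground elements. Nor can **MaxMSReco** with solution size $k$ and input size $I$ be approximated within $\frac34+\epsilon$ in time $F(k)\,I^{o(k)}$, for any function $F$.*

*Proof.* Each family is a special case of the preceding one. Theorem 4.1 reduces the first to the third while multiplying the number of variables by at most $1+\epsilon$, for any $\epsilon>0$. So the three exponents are equal. The $2^{o(n)}$ claim follows from Theorems 4.1 and 5.1.

For the last claim, take the instance of Theorem 5.1(b), and split $[N]$ into $k$ parts of nearly equal size. A new ground element chooses a part and one label for each vertex in it. It covers everything those pairs cover. Updating one label is a tj step, so completeness is preserved.

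Any $k$ new elements give a set $S\subseteq\Omega$ with $|S|\le N+k$. If $S$ is bad, then $f(S)\le\frac34+\eta+o(1)$ by (6). One step changes at most $2\lceil N/k\rceil$ pairs, which meets (5) when $k$ is a large constant. So soundness is preserved too.

The new instance has size $I=2^{O(n/k)}n^{O(1)}$. Taking $k$ large, an $F(k)I^{o(k)}$-time algorithm would solve **Reach** in time $O(2^{\beta n})$ for any $\beta>0$. ∎

By Observation 3.3, $\beta^*=0$ would place deterministic linear space in time $O(2^{\beta n})$ for every $\beta>0$. We do not assume the Exponential Time Hypothesis, a refutation of which has recently been announced [24]. If that refutation stands, reductions from 3-SAT can no longer supply $2^{\Omega(n)}$ lower bounds. Our reductions start instead from arbitrary linear-space computations.

## 7 Conclusion and Open Questions

For sparse Boolean CSPs, tolerating the violation of almost all constraints improves neither the worst-case exponent of the sequence length nor that of the running time. For monotone submodular functions, every factor above $\frac34$ is as hard as linear-space computation, up to a constant in the exponent. Two questions remain.

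- Our constant for **MaxUSReco** is close to $1$. At which factor does this problem become PSPACE-hard?
- How large must the arity in Theorem 4.1 be, as a function of $\epsilon$?

## A Missing Proofs

*Proof of Observation 3.3.* We may assume that the machine has a unique accepting configuration, which has no successor. A configuration consists of the work tape and a *header* of $O(\log S)$ bits, holding the state and head positions.

A vertex of the cube consists of a configuration, a flag, and a *record* of $O(\log S)$ bits. A valid record names a nonhalting header and a value for the work cell it scans. Together with the input, it determines one step of the machine. We allow three kinds of moves.

- If the flag is $0$, any bit of the record may flip.
- The flag may flip if the record is valid and the header and the named cell both match the situation before its step, or both match the situation after it.
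- If the flag is $1$ and the record is valid, the header bits and the named cell may flip.

These edges can be recognized in logarithmic space. Two vertices with flag $0$ are connected exactly when their configurations are connected in the undirected configuration graph. Every configuration has at most one successor, so the initial configuration is connected to the accepting one exactly when the machine accepts. ∎

*Proof of Lemma 4.3.* The code is that of Sipser and Spielman [26]. By the Gilbert–Varshamov bound, there is $\rho\in(0,1)$ such that, for all large $D$, some linear code $C_0\subseteq\mathbb F_2^D$ has rate at least $1-\eta/2$ and distance at least $\rho$. Choose such a $D\ge4$ for which $D$-regular $(\rho/4)$-expanders are available, and take one on $m/D$ vertices.

The coordinates of $C$ are the $m$ edges of its bipartite double cover. The test has one constraint for each of the $2m/D$ vertices, requiring the incident bits to lie in $C_0$. The code $C$ is the set of solutions, and counting equations gives $\dim C\ge(1-\eta)m$. By linearity, it suffices to prove item 2 for the zero codeword.

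Put $\alpha\triangleq\rho^2/4$, and consider a word of relative weight $w\le\alpha$. Call a vertex *heavy* if it meets at least $\rho D$ nonzero edges. On each side, at most a $w/\rho$ fraction of the vertices are heavy. By the mixing lemma, the fraction of edges with two heavy ends is at most

$$w^2/\rho^2+w/4\le w/2.$$

So at least $wm/2$ nonzero edges have an end that is not heavy. The constraint at such an end is violated. Hence at least $wm/(2D)$ constraints are violated, which is a $w/4$ fraction.

The test for $C\otimes C$ applies this test to every row and every column, and has $4m^2/D\le m^2$ constraints. Put $\gamma\triangleq\alpha^2/2$, and consider a matrix of relative weight $w\le\gamma$. Call a row or column *light* if its relative weight is at most $\alpha$.

At most a $w/\alpha$ fraction of the rows are not light, and likewise for the columns. So at most a $w^2/\alpha^2\le w/2$ fraction of all entries lie in neither a light row nor a light column. The nonzero entries in light rows or light columns therefore make up at least a $w/2$ fraction of the matrix. Applying the bound for $C$ to each light row and column, the violated fraction is at least $\frac12\cdot\frac14\cdot\frac w2=\frac w{16}$. ∎

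*Proof of Observation 5.3.* Exchange the elements of $X\setminus Y$ for those of $Y\setminus X$, using two independent uniformly random orders. For each universe element, fix one set of $X$ and one set of $Y$ that cover it.

After a $\tau$ fraction of the exchanges, the element is uncovered only if the first set has been removed and the second has not been added. This has probability at most $\tau(1-\tau)\le\frac14$.

A transposition in either order changes the covered fraction at any given time by $O(1/N)$. The bounded-differences inequality for random permutations, with a union bound over the at most $N$ steps, gives value at least $\frac34-o(1)$ with high probability. ∎
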